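# Degenerate Lévy-driven SDEs at the critical Hölder exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove weak well-posedness for chains of differential equations in which stable-like noise enters only the first line. The result holds at the optimal Hölder exponent for every line and every variable, including the endpoint when the critical seminorm is locally small. It covers all $\alpha\in(0,2]$, fully nonlinear drifts, and multiplicative noise with singular, non-symmetric Lévy measure. We show that the smallness condition cannot be dropped, even for Brownian kinetic equations in dimension two. For scalar diagonal chains it can be dropped.

## 1. Introduction

Fix $\alpha\in(0,2]$, $n\ge1$ and $d=d_1\ge\dots\ge d_n\ge1$, and put $N=\sum d_i$. Write $x=(x_1,\dots,x_n)\in\mathbb R^N$ with $x_i\in\mathbb R^{d_i}$. Let $E_i\subset\mathbb R^N$ be the $i$-th block and $B:\mathbb R^d\to E_1$ the embedding. We study
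$$dX_t=G(t,X_t)\,dt+B\sigma(t,X_{t-})\,dZ_t,\tag{1}$$
where $Z$ is a Lévy process of order $\alpha$ in $\mathbb R^d$ and, for $i\ge2$, $G_i$ depends only on $(t,x_{i-1},\dots,x_n)$. Set
$$a_i=1+\alpha(i-1),\qquad \beta_{ij}=\frac{a_{i-1}}{a_j}=\frac{1+\alpha(i-2)}{1+\alpha(j-1)} .$$
The number $\beta_{ij}$ is the scaling-critical Hölder exponent of $G_i$ in the variable $x_j$.

### 1.1 Previous results

**Jump noise.** The best known theorem for general chains is due to Marino and Menozzi ([M, Chapter 4], [MM]). It gives weak well-posedness under the following conditions:

- $\alpha\in(1,2)$, $Z$ is symmetric and stable-like, $\sigma$ is uniformly elliptic, and $\sigma,G_1$ are Hölder.
- $G_i$ is linear and non-degenerate in $x_{i-1}$.
- If $\sigma$ depends on $x$, the spectral measure has a Lipschitz density.
- For $2\le i\le j$, $G_i$ is Hölder in $x_j$ with exponent greater than $\beta_{jj}$.

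Their Peano-type examples show that uniqueness can fail below $\beta_{ij}$. This leaves the whole interval $[\beta_{ij},\beta_{jj}]$, and the endpoint is stated as an open problem in [M]. Schauder estimates strictly above $\beta_{ij}$ are proved for symmetric stable noise in [M, Chapter 2]; see also [HWZ] for $n=2$.

**Brownian noise.** Chaudru de Raynal and Menozzi [CM] proved well-posedness strictly above $\beta_{ij}$ and ill-posedness strictly below. They assume that $D_{x_{i-1}}G_i$ is Hölder. They leave open both the endpoint and the case of merely continuous $D_{x_{i-1}}G_i$.

**The case $n=1$, $\alpha<1$.** The threshold is $\beta_{11}=1-\alpha$ [TTW]; for exponents above it see also [CZZ]. Zhao [Z] proved uniqueness at the endpoint for small seminorm and additive symmetric stable noise satisfying a cone condition. He asked whether this holds for cylindrical noise, and whether uniqueness can fail for some drift in $C^{1-\alpha}(\mathbb R^d)$.

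**Scalar kinetic equations.** For $n=2$, $d=1$, pathwise uniqueness strictly above $\beta_{22}$ is studied in [LMP].

### 1.2 New results

We assume the following about the noise.

**(Z)** If $\alpha=2$, $Z$ is a standard Brownian motion. If $\alpha<2$, $Z$ is a Lévy process without Gaussian part whose Lévy measure satisfies, for all $\rho\in(0,1]$ and $|e|=1$,
$$\nu(|z|>\rho)\le\Lambda_0\rho^{-\alpha},\qquad \int_{|z|\le\rho}(e\cdot z)^2\,\nu(dz)\ge\Lambda_0^{-1}\rho^{2-\alpha}.$$
If $\alpha<1$, $Z$ is the sum of its jumps.

Call line $i$ *critical* if $a_{i-1}>0$, that is, if $i\ge2$, or if $i=1$ and $\alpha<1$. A *box* is the product of a compact time interval and closed balls in the $\mathbb R^{d_i}$. The coefficients are *$\kappa$-admissible* on a box if the following hold there.

**(A1)** $\|\sigma\|,\|\sigma^{-1}\|\le\Lambda$, and $\sigma$ is $\theta$-Hölder in $x$, uniformly in $t$, for some $\theta\in(0,1]$. If $\alpha\ge1$, so is $G_1$. These Hölder constants may be arbitrarily large.

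**(A2)** For $i\ge2$ there are a compact convex set $\mathcal E_i$ of $d_i\times d_{i-1}$ matrices of rank $d_i$ and a Borel map $t\mapsto A_i(t)\in\mathcal E_i$. With $F_1=G_1$ and $F_i=G_i-A_i(t)x_{i-1}$, every critical line satisfies
$$|F_i(t,x)-F_i(t,y)|\le\kappa\sum_{j\ge\max(i-1,1)}|x_j-y_j|^{\beta_{ij}}.$$

Note that $\beta_{i,i-1}=1$. By *the data* we mean $\alpha,(d_i),\Lambda_0,\Lambda,\theta,(\mathcal E_i)$.

**Theorem 1.** *There is $\kappa_0>0$, depending only on the data, with the following property. Assume (Z). Let $G,\sigma$ be Borel, with $\sigma$ bounded and $|G(t,x)|\le C(1+|x|)$. Suppose every point of $[0,\infty)\times\mathbb R^N$ has a box neighbourhood on which the coefficients are $\kappa_0$-admissible; the data may vary with the box. Then, for every initial time and law, (1) has a weak solution, and it is unique in law.*

**Corollary 2.** *Assume (Z), the growth bounds above, and (A1) locally. For $i\ge2$, suppose that $D_{x_{i-1}}G_i$ exists, is continuous in $x$ locally uniformly in $t$, and locally takes values in a compact convex set of matrices of rank $d_i$. Suppose that for every critical line $i$ and every $j\ge i$,*
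$$|G_i(t,x+v)-G_i(t,x)|=o(|v|^{\beta_{ij}})\qquad(v\in E_j,\ v\to0),$$
*locally uniformly. Then (1) is weakly well posed. In particular, any Hölder exponents greater than $\beta_{ij}$ suffice.*

To deduce this, take $A_i(t)=D_{x_{i-1}}G_i(t,x^0)$ near a point $(t_0,x^0)$ and shrink the box.

Corollary 2 closes the gap in [M, MM]. For example, if $\alpha=3/2$, the exponent needed for $G_2$ in $x_3$ drops from $5/8$ to the optimal $1/4$. The corollary also removes the restriction $\alpha>1$, the symmetry, the linearity in $x_{i-1}$ and the spectral density assumption. For $\alpha=2$ it treats the two cases left open in [CM]. For $n=1$, Theorem 1 answers Zhao's question on cylindrical noise.

The convexity condition is the usual one [DM, CM], and it holds automatically for continuous matrices of full rank. We use it only to obtain the controllability bound (5) below, which is also the form in which [MM] use their non-degeneracy hypothesis. One may assume (5) instead.

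In the next two theorems $Z$ is a non-degenerate strictly $\alpha$-stable process in $\mathbb R^d$, or a Brownian motion if $\alpha=2$.

**Theorem 3 (smallness cannot be dropped).**

*(a) Let $\alpha\in(0,2]$ and $d\ge2$. There is a bounded continuous $F$, which is $\frac1{1+\alpha}$-Hölder in $x$ uniformly in $t$, such that uniqueness in law fails for*
$$dX^1_t=dZ_t,\qquad dX^2_t=\big(X^1_t+F(t,X^2_t)\big)dt .$$

*(b) Let $\alpha<1$ and $d\ge1$. There is a bounded continuous $F$, which is $(1-\alpha)$-Hölder in $x$ uniformly in $t$, such that uniqueness in law fails for $dX_t=F(t,X_t)dt+dZ_t$.*

*(c) If $d\ge2$, the drift in (b) can be taken independent of time.*

*In each case uniqueness fails from time $0$ for an open set of starting points.*

Part (c) answers Zhao's other question for $d\ge2$. The restriction $d\ge2$ in (a) is necessary.

**Theorem 4 (scalar chains).** *Let $\alpha\in(0,2]$, $n\ge2$ and $d=1$. Let $F_i$ be Borel, with $F_i(\cdot,0)$ bounded and $|F_i(t,x)-F_i(t,y)|\le K|x-y|^{\beta_{ii}}$ for an arbitrary $K<\infty$. For every starting point and almost every path of $Z$, the system*
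$$dX^1_t=dZ_t,\qquad dX^i_t=\big(X^{i-1}_t+F_i(t,X^i_t)\big)dt\quad(2\le i\le n)$$
*has exactly one solution. In particular, uniqueness in law holds.*

We do not address the Krylov-type density estimates of [CM, MM], or the merely integrable $G_1$ allowed in [CM].

**Methods.** The proof of Theorem 1 avoids parametrix expansions and pointwise tail bounds, which cause the restrictions in [MM]. We freeze the coefficients along a flow, as in [DM, M]. We compare the solution with the frozen process through finite differences, in the spirit of [DF]. Only the small jumps are used for smoothing, as in [SSW] and [M, Chapter 3]. A Campanato-type absorption and a Lindeberg sum finish the proof.

For Theorem 3, the drift implements von Neumann's error correction by majority vote [vN] at all scales. As in Nadirashvili's example for measurable diffusion matrices [N], two smooth approximations of the same coefficient have different limits.

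## 2. Proof of Theorem 1

### 2.1 Reductions

We use three standard facts, with time treated as an extra coordinate.

- The laws of weak solutions are exactly the solutions of the martingale problem on $C_c^\infty$ [Ku]. In particular, the conditional law of a solution after time $t$ is almost surely the law of a solution started at $(t,X_t)$.
- Uniqueness of the one-dimensional marginals, for all initial conditions, implies uniqueness in law [EK, Theorem 4.4.2].
- If solutions exist, and the generator agrees near each point with the generator of a well-posed problem, then the problem is well posed [EK, Theorems 4.6.1–4.6.2].

Existence follows in the usual way. Mollify the coefficients in $x$. The resulting solutions are tight by the growth bounds. The coefficients are continuous in $x$ and their mollifications converge locally uniformly, so every limit solves the martingale problem.

For uniqueness, compose $A_i$, $F$ and $\sigma$ with the blockwise projection onto a box. This projection is 1-Lipschitz in each block. By localization we may therefore assume that (A1) and (A2) hold globally and that
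$$G(t,x)=A(t)x+F(t,x),$$
where $F$ is bounded and $A$ is the subdiagonal matrix with blocks $A_i$.

Let $Z^{\rm big}$ be the compound Poisson process of the jumps larger than $1$. The process $Z-Z^{\rm big}$ remains a Lévy process in the filtration enlarged by the whole path of $Z^{\rm big}$. Conditionally on $Z^{\rm big}$, a solution solves the equation driven by $Z-Z^{\rm big}$ between the large jumps, and makes prescribed jumps at their times. It is therefore enough to prove uniqueness, on every time interval, when the jumps are bounded by $1$. If $\alpha\ge1$, we also absorb the drift of $Z$ into $F_1$, so that $Z$ is a martingale.

Put $|x|_a=\sum_i|x_i|^{1/a_i}$. Decreasing $\theta$, we may assume $\theta\le\alpha/3$ and
$$\|\sigma(t,x)-\sigma(t,y)\|\le L|x-y|_a^\theta,$$
with the same bound for $F_1$ if $\alpha\ge1$. We assume $\kappa\le1$. Constants $C,c$ depend only on the data. Constants $C_L$ may also depend on $L$.

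### 2.2 The norm

Fix $\gamma$ and $q$ with
$$\alpha<\gamma<\min\{\lfloor\alpha\rfloor+1,\ \alpha+\theta\min(1,\alpha)\},\qquad q=\min(\gamma,2).$$
Then
$$\frac\gamma{a_i}<\min(1,\alpha)\ \ (i\ge2),\qquad(1-\alpha)\gamma<\alpha,\qquad\theta q<\alpha,\qquad q<\alpha+\theta q,\qquad\gamma<\alpha+\theta.\tag{2}$$
Let $\Delta_v\varphi(x)=\varphi(x+v)-\varphi(x)$. For bounded continuous $\varphi$ define
$$\|\varphi\|_\gamma=\|\varphi\|_\infty+\max_i\ \sup_{x,\ 0\ne v\in E_i}\frac{|\Delta_v^3\varphi(x)|}{|v|^{\gamma/a_i}} .$$

**Lemma 5.** *Let $\|\varphi\|_\gamma\le1$.*

*(a) If line $i$ is critical, then $|\Delta_v\varphi|\le C|v|^{\gamma/a_i}$ for $v\in E_i$.*

*(b) As a function of $x_1$, $\varphi$ has $C^\gamma$ norm at most $C$.*

*(c) If $\alpha\ge1$, then $|\nabla_{x_1}\varphi|\le C$ and $|\nabla_{x_1}\varphi(x)-\nabla_{x_1}\varphi(y)|\le C|x-y|_a^{q-1}$.*

*Proof.* For non-integer $s\in(0,3)$, the $C^s$ norm of $g$ is equivalent to $\|g\|_\infty+\sup_v|v|^{-s}\|\Delta^3_vg\|_\infty$ [T, §§2.5.7, 2.5.12]. Applied in each block, this gives (a) and (b).

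By (b), it suffices to prove (c) when $x_1=y_1$ and $\rho=|x-y|_a\le1$. The function $g=\varphi(\cdot,x_2,\dots,x_n)-\varphi(\cdot,y_2,\dots,y_n)$ satisfies $\|g\|_\infty\le C\rho^\gamma$ and $\|g\|_{C^\gamma}\le C$. Interpolation gives $\|\nabla g\|_\infty\le C\rho^{\gamma-1}\le C\rho^{q-1}$. ∎

### 2.3 The frozen process

Fix an initial time, which we shift to $0$, a point $x^0$ and a scale $r\in(0,1]$. Put
$$h=r^\alpha,\qquad\ell=1+\log(1/r),\qquad S=\operatorname{diag}(r^{a_1}I_{d_1},\dots,r^{a_n}I_{d_n}).$$
Note that $hS^{-1}AS=A$.

Write $Z_s=M_s+J_s+b_rs$. Here $M$ is the compensated sum of the jumps of size at most $r$, and $J$ is the sum of the other jumps. If $\alpha=2$, take $M=Z$, $J=0$ and $b_r=0$. The tail bound in (Z) gives
$$h\int_{|z|\le r}|z/r|^2\nu(dz)\le C,\qquad h\int_{|z|>r}|z/r|^p\nu(dz)\le C_p\ \ (0\le p<\alpha),\qquad h|b_r|\le Cr\ell .\tag{3}$$
For predictable $K$ we also have
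$$\mathbb E\sup_{s\le h}\Big|\int_0^sK_u\,dZ_u\Big|^q\le Ch\,\mathbb E\sup_{s\le h}\|K_s\|^q.\tag{4}$$
For $\alpha=2$ this is Doob's inequality. For $\alpha<2$ we have $\int|z|^q\nu(dz)\le C$. Then (4) follows from subadditivity of $t^q$ if $\alpha<1$, and from the Burkholder–Davis–Gundy inequality and subadditivity of $t^{q/2}$ if $\alpha\ge1$.

Fix a solution $\xi$ of
$$\dot\xi_s=A(s)\xi_s+F(s,\xi_s)+B\sigma(s,\xi_s)b_r,\qquad\xi_0=x^0 .$$
Define the frozen process and its transition operator by
$$dY_s=\big(A(s)Y_s+F(s,\xi_s)\big)ds+B\sigma(s,\xi_s)\,dZ_s,\quad Y_0=x,\qquad Q\varphi(x)=\mathbb E\varphi(Y_h).$$

**Lemma 6.** *For all $x,v\in\mathbb R^N$, $\ |\Delta_v^3Q\varphi(x)|\le Cr^\gamma\|\varphi\|_\gamma\,|S^{-1}v|^3$.*

*Proof.* Let $R(s)$ be the propagator of $\dot y=A(hs)y$ from time $s$ to time $1$. It is bounded by $C$. With $\hat M_s=r^{-1}M_{hs}$,
$$S^{-1}Y_h=R(0)S^{-1}x+\zeta+\zeta',\qquad\zeta=\int_0^1R(s)B\sigma(hs,\xi_{hs})\,d\hat M_s ,$$
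where $\zeta'$ is independent of $\zeta$ and does not depend on $x$.

We claim that
$$\int_0^1|B^*R(s)^*e|\,ds\ge c\qquad\text{for all }|e|=1.\tag{5}$$
The function $p(s)=R(s)^*e$ satisfies $\dot p_{i-1}=-A_i(hs)^*p_i$, $\dot p_n=0$ and $p(1)=e$. If (5) failed, there would be a sequence of such systems with $\int_0^1|p_1|\to0$. Along a subsequence, $p$ converges uniformly and the coefficients converge weak-$*$ in $L^\infty$. By convexity the limiting coefficients take values in $\mathcal E_i$, so their transposes are injective. In the limit $p_1\equiv0$, which forces $p_2\equiv0,\dots,p_n\equiv0$. This contradicts $|p(1)|=1$.

For $k\in\mathbb R^N$ put $w_s=\sigma(hs,\xi_{hs})^*B^*R(s)^*k$. By (5) and boundedness, $|w_s|\ge c|k|$ on a set of $s$ of measure at least $c$. If $\alpha<2$, the Lévy measure $\hat\nu$ of $\hat M$ is supported in the unit ball and has second moment at most $C$. By (Z), for $|w|\ge1$,
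$$\int(1-\cos w\cdot z)\,\hat\nu(dz)\ge\frac13\int_{|z|\le1/|w|}(w\cdot z)^2\,\hat\nu(dz)\ge c|w|^\alpha .$$
Thus $\mathbb Ee^{ik\cdot\zeta}=e^{-\psi(k)}$, where $\operatorname{Re}\psi(k)\ge c|k|^\alpha-C$, $|\nabla\psi(k)|\le C|k|$, and each higher derivative of $\psi$ is bounded. The same is true for $\alpha=2$. Hence $\zeta$ has a Schwartz density $\pi$, with all seminorms bounded in terms of the data.

Let $\|\varphi\|_\gamma=1$ and $g(y)=\int\varphi(S(y+z))\pi(z)\,dz$. Then $Q\varphi(x)=\mathbb Eg(R(0)S^{-1}x+\zeta')$, so it suffices to bound each third derivative
$$\partial^3g(y)=-\int\varphi(S(y+z))\,\partial^3\pi(z)\,dz$$
by $Cr^\gamma$.

If $\partial^3$ contains a derivative in a block $j\ge2$, subtract from $\varphi(S(y+z))$ its value at $z_j=0$. This does not change the integral, and by Lemma 5(a) it leaves at most $Cr^\gamma|z_j|^{\gamma/a_j}$. If all three derivatives are in the first block, subtract the Taylor polynomial in $z_1$ of degree $\lfloor\gamma\rfloor\le2$. By Lemma 5(b) this leaves at most $Cr^\gamma|z_1|^\gamma$. ∎

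### 2.4 Comparison over one time step

**Lemma 7.** *For every $\varepsilon>0$ there are $\kappa>0$, depending only on $\varepsilon$ and the data, and $r_0>0$, depending also on $L$, with the following property. Let $(F,\sigma)$ be $\kappa$-admissible, $r\le r_0$ and $|x-x^0|_a\le r$. Let $X$ be any weak solution from $x$ of the equation with Borel coefficients $(Ax+F',\sigma')$, where*
$$\|F'-F\|_\infty+\|\sigma'-\sigma\|_\infty\le r^{a_n}.$$
*Then $|\mathbb E\varphi(X_h)-Q\varphi(x)|\le\varepsilon r^\gamma\|\varphi\|_\gamma$.*

*Proof.* Let $\|\varphi\|_\gamma=1$, and drive $Y$ by the same noise as $X$. Below, $o(1)$ denotes quantities that tend to $0$ with $r$, at a rate depending only on the data and $L$. Put
$$\Theta_s=1+\sup_{u\le s}\big(|S^{-1}(X_u-\xi_u)|+|S^{-1}(Y_u-\xi_u)|\big),\qquad\Theta=\Theta_h,$$
$$f_s=F'(s,X_s)-F(s,\xi_s),\qquad\Sigma_s=\sigma'(s,X_{s-})-\sigma(s,\xi_s).$$
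Since $a_j\beta_{ij}=a_{i-1}$ and $r^{a_n}\le hr^{a_{i-1}}$, the hypotheses give
$$\begin{aligned}
|f^i_s|&\le C(\kappa+h)\,r^{a_{i-1}}\Theta_s&&(i\ge2),\\
|f^1_s|&\le C(\kappa+h)\,r^{1-\alpha}\Theta_s^{1-\alpha}&&(\alpha<1),\\
|f^1_s|&\le C_Lr^\theta\Theta_s^\theta&&(\alpha\ge1),\\
\|\Sigma_s\|&\le C_Lr^\theta\Theta_s^\theta .
\end{aligned}\tag{6}$$

*Step 1: moments of $\Theta$.* We have
$$d(X-\xi)=\big(A(X-\xi)+f+B\Sigma b_r\big)ds+B\sigma'(s,X_{s-})\,d(M+J),$$
$$d(Y-\xi)=A(Y-\xi)\,ds+B\sigma(s,\xi_s)\,d(M+J).$$
Take $r_0$ so small that $C_Lr^\theta\ell\le1$ for $r\le r_0$. By (3) and (6), $S^{-1}$ applied to either drift is at most $Ch^{-1}\Theta_s$.

Gronwall's lemma bounds $\Theta$ by $C$ plus $Cr^{-1}$ times the suprema of the two stochastic integrals. By (3), after division by $r$, the suprema of the integrals against $M$ are bounded in $L^2$. The integrals against $J$, divided by $r$, are dominated by $Cr^{-1}\sum_{s\le h}|\Delta J_s|$. By (3), this compound Poisson variable has bounded moments of every order $p<\alpha$. Hence
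$$\mathbb E\Theta^p\le C_p\qquad(0<p<\alpha).\tag{7}$$

*Step 2: the first line.* Let $D=X-Y$ and $D_*=\sup_{s\le h}|D^1_s|$. Then $D^1_s=\int_0^sf^1_u\,du+\int_0^s\Sigma_u\,dZ_u$. From (2), (4), (6) and (7),
$$\mathbb ED_*^q\le C(\kappa+h)^qr^q+C_Lhr^{\theta q}\qquad(\alpha<1),$$
$$\mathbb ED_*^q\le C_Lhr^{\theta q},\qquad|\mathbb ED_h^1|\le C_Lhr^\theta\qquad(\alpha\ge1).\tag{8}$$
The last bound uses that $Z$ is a martingale. Since $q<\alpha+\theta q$, in both cases
$$\mathbb E(D_*/r)^q\le C\kappa^q+o(1).\tag{9}$$

*Step 3: the other lines.* For $i\ge2$ we have $\dot D^i=A_iD^{i-1}+f^i$. Induction on $i$ and (6) give
$$r^{-a_i}\sup_{s\le h}|D^i_s|\le C\big(D_*/r+(\kappa+h)\Theta\big).$$
Raise this to the power $\gamma/a_i$. This power is less than $\alpha$, so (7) applies. With (9), Jensen's inequality and Lemma 5(a),
$$\mathbb E\big|\varphi(X_h)-\varphi(Y_h+BD^1_h)\big|\le C\sum_{i\ge2}\mathbb E|D^i_h|^{\gamma/a_i}\le\big(C\kappa^{\gamma/a_n}+o(1)\big)r^\gamma .$$

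*Step 4: conclusion.* It remains to bound $I=\mathbb E[\varphi(Y_h+BD^1_h)-\varphi(Y_h)]$. If $\alpha<1$, then $q=\gamma$, and Lemma 5(a) and (9) give $|I|\le(C\kappa^\gamma+o(1))r^\gamma$.

If $\alpha\ge1$, Lemma 5(c) gives
$$|I|\le\big|\nabla_{x_1}\varphi(\xi_h)\cdot\mathbb ED_h^1\big|+C\,\mathbb E\Big[\big(|Y_h-\xi_h|_a+|D^1_h|\big)^{q-1}|D^1_h|\Big].$$
We have $\mathbb E|Y_h-\xi_h|_a^q\le Ch$. For the first block this follows from (4) and $(r+h|b_r|)^q\le Ch$. A block $i\ge2$ contributes at most $Cr^q\,\mathbb E\Theta^{q/a_i}\le Ch$. Hölder's inequality and (8) now give $|I|\le C_Lhr^\theta=o(1)\,r^\gamma$.

The total error is at most $(C\kappa^{\gamma/a_n}+o(1))r^\gamma$. Choose $\kappa$ first and then $r_0$. ∎

### 2.5 Regularity and uniqueness

**Lemma 8.** *There is $\kappa_0>0$, depending only on the data, with the following property. Let $(F,\sigma)$ be $\kappa_0$-admissible and smooth in $x$ with bounded derivatives. For $f\in C_c^\infty(\mathbb R^N)$ put $u(t,x)=\mathbb Ef(X_T^{t,x})$. Then*
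$$\|u(t,\cdot)\|_\gamma\le C_{L,T}(T-t)^{-\gamma/\alpha}\|f\|_\infty\qquad(0\le t<T).$$

*Proof.* The coefficients are smooth and the jumps are bounded, so the solution is smooth in $x$, with derivatives bounded in every $L^p$. Therefore
$$\mathcal M=\sup_{t<T}(T-t)^{\gamma/\alpha}\|u(t,\cdot)\|_\gamma<\infty .$$
Let $\mu\in(0,1/3]$. Given $0\ne v\in E_i$, define $r$ by $|v|=(\mu r)^{a_i}$.

Suppose first that $r\le r_0$ and $h=r^\alpha\le(T-t)/2$. Put $\varphi=u(t+h,\cdot)$, so that $u(t,y)=\mathbb E\varphi(X^{t,y}_{t+h})$. Freeze at $(t,x)$. The four points $x+kv$, $0\le k\le3$, satisfy $|kv|_a\le r$. Lemmas 6 and 7 give
$$|\Delta^3_vu(t,x)|\le(C\mu^3+8\varepsilon)\,r^\gamma\|\varphi\|_\gamma .$$
Since $|v|^{\gamma/a_i}=(\mu r)^\gamma$, it follows that
$$(T-t)^{\gamma/\alpha}\,\frac{|\Delta^3_vu(t,x)|}{|v|^{\gamma/a_i}}\le2^{\gamma/\alpha}\big(C\mu^{3-\gamma}+8\varepsilon\mu^{-\gamma}\big)\mathcal M .$$
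As $\gamma<3$, we can choose $\mu$ and then $\varepsilon$ so that the right side is at most $\mathcal M/2$. This fixes $\kappa_0$ and $r_0$.

For all other $r$, the bound $|\Delta_v^3u|\le8\|f\|_\infty$ shows that the left side is at most $C_{L,T}\|f\|_\infty$. Hence $\mathcal M\le\mathcal M/2+C_{L,T}\|f\|_\infty$. ∎

*Proof of Theorem 1.* Let $(F^m,\sigma^m)$ be mollifications in $x$. They converge uniformly and keep the constants $\kappa$ and $L$. For large $m$ they satisfy (A1) with $2\Lambda$. Take $\kappa_0$ from Lemma 8 for these data, and let $u_m$ be the corresponding functions.

Let $X$ be any weak solution started at $(s,x)$. Fix $T'\in(s,T)$ and divide $[s,T']$ into steps of length $h=r^\alpha$ with $r\le r_0$. Let $m$ be so large that $\|F^m-F\|_\infty+\|\sigma^m-\sigma\|_\infty\le r^{a_n}$.

At a grid time $t$, condition on the past of $X$ and freeze $(F^m,\sigma^m)$ at $(t,X_t)$. Lemma 7 applies both to $X$ and to the solution of the mollified equation, with the same operator $Q$. Therefore
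$$\big|\mathbb Eu_m(t+h,X_{t+h})-\mathbb Eu_m(t,X_t)\big|\le2\varepsilon h^{\gamma/\alpha}\|u_m(t+h,\cdot)\|_\gamma .$$
Sum over the grid and use Lemma 8. The sum is $O(h^{\gamma/\alpha-1})$, uniformly for large $m$. Since $\gamma>\alpha$, letting $m\to\infty$ and then $h\to0$ gives
$$\mathbb Eu_m(T',X_{T'})-u_m(s,x)\longrightarrow0 .$$
By Itô's formula,
$$\|u_m(T',\cdot)-f\|_\infty+|\mathbb Ef(X_T)-\mathbb Ef(X_{T'})|=O(T-T')$$
uniformly in $m$. Letting $T'\uparrow T$, we get $\mathbb Ef(X_T)=\lim_mu_m(s,x)$. The limit does not depend on the solution $X$. So the marginals are unique, and §2.1 completes the proof. ∎

## 3. Proof of Theorem 3

In this section $|\cdot|$ is the maximum norm and $e$ is the first basis vector. For (a) and (b) it suffices to treat $d=2$ and $d=1$ respectively, since the other coordinates can be given zero drift $F$. We handle the two cases together:

- **(K)** $d=2$, $H=1+1/\alpha$, $V_t=v+\epsilon Z_t$ and $W_t=\int_0^tV_s\,ds$.
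- **(N)** $d=1$, $\alpha<1$, $H=1/\alpha$, $v=0$, $V\equiv0$ and $W_t=\epsilon Z_t$.

The equation is
$$X_t=x+\int_0^tb(s,X_s)\,ds+W_t .\tag{10}$$
In both cases $H>1$, and the critical exponent is $\beta=1-1/H$. Fix
$$\lambda=10^{-5},\qquad\delta=\lambda^{H-1}<1,\qquad\eta=\lambda^H/100,$$
and then $\epsilon\in(0,1]$ with $\mathbb P(\sup_{t\le1}|\epsilon Z_t|>\delta/10)\le0.01$.

### 3.1 Kicks

A smooth drift can apply an essentially arbitrary map to the position in a very short time.

**Lemma 9.** *The following holds for all sufficiently small $\tau>0$. Let $\psi$ be any map of $[-50,50]^d$ into itself, nondecreasing if $d=1$. There is a field $b\in C_c^\infty((0,\tau)\times(-100,100)^d)$ such that, whenever $|x|\le40$ and $|v|\le2$, with probability at least $1-\eta$,*
$$|X_\tau-\psi(x')|\le\eta\quad\text{for some }x'\text{ with }|x'-x|\le\eta .\tag{11}$$

We call such a field a *kick* implementing $\psi$.

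*Proof.* Take $\tau$ so small that $\mathbb P(\sup_{t\le\tau}|W_t|>\eta/2)\le\eta/3$ for all $|v|\le2$. Divide $[-50,50]^d$ into a grid of cubes of side at most $\eta/2$, with centres $x_k$.

The coordinates of $W_\tau-v\tau$ have fixed laws without atoms. So there is $\rho>0$ such that, for all $x$ and $v$, the point $x+W_\tau$ lies within $2\rho$ of a grid hyperplane with probability at most $\eta/3$. Let $K_k$ be the $k$-th closed cube shrunk by $\rho$.

There is $g\in C_c^\infty((0,1)\times(-100,100)^d)$ whose time-one flow maps each $K_k$ to within $\eta/2$ of $\psi(x_k)$. To construct it, choose distinct points $y_k$ within $\eta/4$ of $\psi(x_k)$, in the same order as the $x_k$ if $d=1$. Join $x_k$ to $y_k$ by smooth paths that never collide. For $d=1$ use linear interpolation. For $d=2$ use the connectedness of the space of configurations of distinct points. Extend the velocities of these paths by bump functions. The resulting flow maps a neighbourhood of $x_k$ to within $\eta/4$ of $y_k$. Precede it by a flow, supported inside the cubes, that contracts each $K_k$ into this neighbourhood.

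Now run $g$ during the last $\tau'$ units of time:
$$b(t,x)=\frac1{\tau'}\,g\Big(\frac{t-\tau+\tau'}{\tau'},x\Big).$$
Let $w$ be the oscillation of $W$ on $[\tau-\tau',\tau]$. By Gronwall's lemma, $X_\tau$ is within $w\exp(\operatorname{Lip}g)$ of the image of $x+W_{\tau-\tau'}$ under the flow. For small $\tau'$, uniformly in $|v|\le2$, we have $w\le\rho$ and $w\exp(\operatorname{Lip}g)\le\eta/2$ with probability at least $1-\eta/3$.

Outside the three exceptional events, $x+W_{\tau-\tau'}$ lies in some $K_k$, and (11) holds with $x'=x_k$. ∎

### 3.2 Majority vote

A *program* is a field $b\in C_c^\infty((0,1)\times(-100,100)^d)$. It *outputs* $\varsigma\in\{-1,1\}$ if the solution of (10) satisfies
$$\mathbb P\big(|X_1-\varsigma e|\le\tfrac14\big)\ge0.9\qquad\text{whenever }|x|\le1,\ |v|\le1 .\tag{12}$$

From a program $b$ we build a new program $\mathcal Rb$. It runs rescaled copies of $b$ three times and returns the majority. The sum $j$ of the votes so far is stored by keeping the particle near $m_j=10je$. Before round $l\in\{0,1,2\}$, the possible sums form the set $\mathcal J_l=\{-l,-l+2,\dots,l\}$. Define a finite set of velocities by
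$$\mathcal C=\{c\in\tfrac\delta2\mathbb Z^2:|c|\le2\}\ \text{ in case (K)},\qquad\mathcal C=\{0\}\ \text{ in case (N)}.$$

The schedule consists of a kick implementing $\psi\equiv0$, followed by rounds $l=0,1,2$. They are placed consecutively so as to end at time $1$, and the field vanishes before them. Round $l$ has the following stages.

1. **Flight.** The field is zero for time $1/4$.
2. **Measurement.** A kick sends each point to a nearest point of $\{m_j+c/4:j\in\mathcal J_l,\ c\in\mathcal C\}$.
3. **Pause.** The field is zero for time $\tau$.
4. **Call.** On the next interval $[t_l,t_l+\lambda]$, the field is
$$\sum_{j\in\mathcal J_l,\ c\in\mathcal C}\delta\,b\Big(\frac{t-t_l}\lambda,\ \frac{x-y_{j,c}(t)}{\lambda^H}\Big),\qquad y_{j,c}(t)=m_j+\big(\tfrac14+t-t_l\big)c .\tag{13}$$
5. **Pause.** The field is zero for time $\tau$.
6. **Reading.** A kick implements the following map. Find a nearest point of the form $y_{j,c}(t_l+\lambda)+o\lambda^He$, with $j\in\mathcal J_l$, $c\in\mathcal C$ and $o=\pm1$. Go to $m_{j+o}$ if $l<2$, and to $\operatorname{sgn}(j+o)e$ if $l=2$.

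In case (N) all these maps are nondecreasing, because consecutive elements of $\mathcal J_l$ differ by $2$. The centres in (13) are at least $\delta/8$ apart. Each term is supported within $100\lambda^H=\delta/1000$ of its centre, so the terms have disjoint supports.

Let $\Omega_0$ be the event that $\sup_{t\le1}|\epsilon Z_t|\le\delta/10$ and that $W$ oscillates by at most $\eta$ on each of the six intervals of radius $\tau$ around the times $t_l$ and $t_l+\lambda$. Fix $\tau$ so small that the schedule fits in $[0,1]$, Lemma 9 applies, and $\mathbb P(\Omega_0)\ge0.98$ for all $|v|\le1$.

We can write
$$\mathcal Rb=b_*+\mathcal Sb .$$
Here $b_*$ is the sum of the seven kicks and **does not depend on $b$**. The linear operator $\mathcal S$ is the sum of the three calls.

**Lemma 10.** *If $b$ outputs $\varsigma$, then so does $\mathcal Rb$.*

*Proof.* Start from $|x|,|v|\le1$. Say that a kick *fails* if it starts with $|X|\le40$ and $|V|\le2$, and (11) is false for it. Each kick fails with probability at most $\eta$.

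Say that call $l$ *fails* if both of the following happen.

- For some $(j,c)$, necessarily unique,
$$|X_{t_l}-y_{j,c}(t_l)|\le\lambda^H,\qquad|V_{t_l}-c|\le\delta .\tag{14}$$
- The solution $X'$ continued from time $t_l$ with only the $(j,c)$ term of (13) ends farther than $\lambda^H/4$ from $y_{j,c}(t_l+\lambda)+\varsigma\lambda^He$.

By self-similarity of $Z$, the pair
$$\lambda^{-H}\big(X'_{t_l+\lambda u}-y_{j,c}(t_l+\lambda u)\big),\qquad\delta^{-1}\big(V_{t_l+\lambda u}-c\big)\qquad(0\le u\le1)$$
solves (10) with drift $b$, the same $\epsilon$, and a copy of $Z$ independent of the past. So a call fails with conditional probability at most $0.1$ given the past. The probability that at least two calls fail is therefore at most $0.03$.

With probability at least $0.98-7\eta-0.03>0.94$, the event $\Omega_0$ occurs, no kick fails, and at most one call fails. We show that then $|X_1-\varsigma e|\le\eta$.

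After the first kick, $|X-m_0|\le\eta$. Suppose round $l$ starts with $|X-m_j|\le\eta$. In case (K), the flight ends within $\eta+\delta/40$ of $m_j+v/4$. The measurement therefore selects the same $j$ and a velocity $c$ with $|c-v|\le\delta/4+8\eta+\delta/10$. Hence $|V_t-c|\le\delta$ for all $t\le1$. In case (N) it selects the same $j$ and $c=0$. After the pause the particle is within $2\eta$ of $y_{j,c}(t_l)$, so (14) holds.

While $X'$ is outside the support of its own term, $X'-y_{j,c}$ changes only through the increments of $W_t-ct$. During the call these are at most $\lambda\delta$ in case (K), and at most $\delta/5$ in case (N). In case (N) the centres are at least $20$ apart. So in both cases $X'$ never meets the support of another term, and $X=X'$ during the call.

In particular, **even if the call fails**, the particle is within distance $2$ of $m_j$ when the reading starts. The reading then selects the same $j$ and some vote $o=\pm1$. If the call does not fail, the point $x'$ in (11) is within $\lambda^H/4+2\eta<\lambda^H$ of $y_{j,c}(t_l+\lambda)+\varsigma\lambda^He$, so $o=\varsigma$.

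Thus three votes are added correctly, and at least two of them equal $\varsigma$. The last kick ends within $\eta$ of $\varsigma e$. ∎

### 3.3 Proof of (a) and (b)

Let $b_0^\pm$ consist of a single kick on $[1-\tau,1]$ implementing $\psi\equiv\pm e$. It outputs $\pm1$. By Lemma 10, so does
$$b_k^\pm=\mathcal R^kb_0^\pm=\sum_{i<k}\mathcal S^ib_*+\mathcal S^kb_0^\pm .$$
The disjointness of the supports in (13) gives
$$\|\mathcal Sb\|_\infty=\delta\|b\|_\infty,\qquad\|\nabla_x\mathcal Sb\|_\infty=\lambda^{-1}\|\nabla_xb\|_\infty .$$
Hence $b_k^+$ and $b_k^-$ converge uniformly to the **same** continuous field $b_\infty=\sum_{i\ge0}\mathcal S^ib_*$.

Since $\delta^{1-\beta}=\lambda^\beta$, for a constant $C_*$ depending only on $b_*$,
$$|\mathcal S^ib_*(t,x)-\mathcal S^ib_*(t,y)|\le C_*\min(\delta^i,\lambda^{-i}|x-y|)\le C_*|x-y|^\beta .\tag{15}$$
The field $b_*$ vanishes during the calls, and $\mathcal S$ preserves disjointness of time supports. So the fields $\mathcal S^ib_*$ have pairwise disjoint time supports. Thus $b_\infty$ is $\beta$-Hölder in $x$, uniformly in $t$.

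Fix $|x|,|v|\le1$. The solutions with drifts $b_k^\pm$ are tight, because the drifts are uniformly bounded. By uniform convergence, every limit point is a weak solution with drift $b_\infty$. Time $1$ is almost surely a continuity point, and the set in (12) is closed, so (12) passes to the limit. We obtain weak solutions $X^+$ and $X^-$ with
$$\mathbb P\big(|X^\pm_1\mp e|\le\tfrac14\big)\ge0.9 .$$
Their laws differ. Dividing the state by $\epsilon$ gives (a) and (b), with $F(t,x)=\epsilon^{-1}b_\infty(t,\epsilon x)$. ∎

### 3.4 Proof of (c)

We use a second coordinate as a clock. Let $Z^0,Z^1$ be two coordinates of the noise; they need not be independent. Take the programs $b_k^\pm$ of case (N) for $Z^1$, extended by zero, and consider
$$T_t=\vartheta+t+\epsilon'Z^0_t,\qquad X_t=x+\int_0^tb_k^\varsigma(T_s,X_s)\,ds+\epsilon Z^1_t .\tag{16}$$

Choose $\omega\in(0,\tau/2)$ so small that each of the finitely many kicks in $b_*$ and $b_0^\pm$ has two properties.

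- It vanishes within $2\omega$ of the ends of its time interval.
- Replacing its time argument $t$ by any $T_t$ with $|T_t-t|\le2\omega$ changes the final position by at most $\eta$. This is possible by smoothness and Gronwall's lemma.

Then choose $\epsilon_0>0$ so that $\Omega_1=\{\sup_{t\le1}|\epsilon_0Z^0_t|\le\lambda\omega/2\}$ has probability at least $0.99$.

**Claim.** *For all $k$, $|x|\le1$, $|\vartheta|\le\omega$ and $0\le\epsilon'\le\epsilon_0$, the solution of (16) satisfies $\mathbb P(|X_1-\varsigma|\le1/4)\ge0.9$.*

On $\Omega_1$ we have $|T_t-t|<2\omega$ for $t\le1$. So each kick acts only in its scheduled interval. It ends within $\eta$ of where it would end with the exact clock, from the same position and with the same noise. We define failure of a kick through this exact-clock version. This proves the claim for $k=0$.

For the induction step, define the stopping times
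$$s_l=\inf\{t\ge t_l-2\omega:T_t\ge t_l\}\wedge(t_l+2\omega).$$
On $\Omega_1$ we have:

- $T_t<t_l$ for $t<s_l$;
- $0\le T_{s_l}-t_l\le\lambda\omega$;
- $T_t\ge t_l+\lambda(1-\omega)$ for $s_l+\lambda\le t\le1$.

All the $b_k^\pm$ vanish after time $1-\omega$. So on $\Omega_1$, call $l$ acts only during $[s_l,s_l+\lambda]$, which lies between the two adjacent kicks. Its rescaled clock is
$$\frac{T_{s_l+\lambda u}-t_l}\lambda=\hat\vartheta+u+\epsilon'\delta\,\hat Z^0_u,\qquad\hat Z_u=\lambda^{-H}(Z_{s_l+\lambda u}-Z_{s_l}).$$
Here $\epsilon'\delta\le\epsilon_0$, and $|\hat\vartheta|\le\omega$ on $\Omega_1$.

Define failure of a call as in Lemma 10, starting at $s_l$ and adding the condition $|\hat\vartheta|\le\omega$ to (14). By the strong Markov property and the induction hypothesis, its conditional probability is at most $0.1$.

The rest of the proof of Lemma 10 now applies on $\Omega_0\cap\Omega_1$. The definition of $\Omega_0$ covers the shifted pauses. Kicks now have final accuracy $2\eta$, so each call starts within $3\eta\le\lambda^H$ of its centre. The success probability is at least $0.97-7\eta-0.03>0.9$. This proves the claim.

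In case (N) we also have $\|\partial_t\mathcal Sb\|_\infty\le\lambda^{-1}\|\partial_tb\|_\infty$, so (15) holds jointly in $(t,x)$. At any two points, at most two terms of $\sum_i\mathcal S^ib_*$ are nonzero. Hence $b_\infty\in C^{1-\alpha}(\mathbb R^2)$.

Take $\epsilon'=\epsilon_0$ and pass to the limit as in §3.3. The process $U=(T/\epsilon_0,X/\epsilon)$ solves $dU=F(U)dt+dZ$ with the bounded $(1-\alpha)$-Hölder drift
$$F(u_0,u_1)=\big(\epsilon_0^{-1},\ \epsilon^{-1}b_\infty(\epsilon_0u_0,\epsilon u_1)\big).$$
We obtain two different laws for every starting point near $0$. ∎

## 4. Proof of Theorem 4

Fix the starting point. For each càdlàg driving path $z$, solutions exist by Carathéodory's theorem. By the Arzelà–Ascoli theorem, the largest and smallest values of $x^i_t$ over all solutions are attained. Call them $\overline x^i_t(z)$ and $\underline x^i_t(z)$. For $i\ge2$ they are semicontinuous in $z$, hence Borel. It suffices to show that $\overline x_t^i(Z)=\underline x^i_t(Z)$ almost surely, for each fixed $t>0$ and $i\ge2$.

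Let $y$ be the difference of any two solutions driven by paths $z$ and $z'$, and let $w=z-z'$. Then
$$y_0=0,\qquad y^1=w,\qquad|\dot y^i-y^{i-1}|\le K|y^i|^{\beta_{ii}}\quad(i\ge2).\tag{17}$$
These relations are invariant under $y^i_s\mapsto r^{-a_i}y^i_{r^\alpha s}$.

*Step 1: the noise can force a strict ordering.* For $M\ge1$, let $\Gamma$ be the set of paths with
$$-2^{-n}M\le w\le3M\ \text{ on }[0,1],\qquad w\ge M\ \text{ on }[\tfrac12,1].$$
Let $w\in\Gamma$. Gronwall's lemma gives $|y^i|\le CM$ on $[0,1]$, with $C=C(K,n)$. Integrating (17), for $i\ge2$,
$$y^i_1\ge\int_0^1\frac{(1-s)^{i-2}}{(i-2)!}\,w_s\,ds-CM^{\beta_{nn}}\ge\frac{2^{-n}M}{(i-1)!}-CM^{\beta_{nn}} .$$
Since $\beta_{nn}<1$, for large $M$ every $w\in\Gamma$ forces $y_1^i>0$ for all $i$.

Let $Z'$ be an independent copy of $Z$. For large $M$ we have $p=\mathbb P(Z-Z'\in\Gamma)>0$. For $\alpha=2$ this follows from the support theorem. For $\alpha<2$ the process $Z-Z'$ is symmetric stable. With positive probability it has exactly one jump with size in $[3M/2,5M/2]$ during $[0,1]$, and this jump occurs before time $1/2$. The remainder is independent of these jumps. It stays within $2^{-n}M$ of zero with probability tending to $1$ as $M\to\infty$. Fix such an $M$.

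*Step 2: this happens at arbitrarily small times.* Let $t_k=2^{-k\alpha}$, and let $\mathcal A_k$ be the event that $s\mapsto2^k(Z-Z')_{t_ks}$ belongs to $\Gamma$. This event depends only on the paths up to time $t_k$, and it has probability $p$. So $\mathbb P(\limsup\mathcal A_k)\ge p$. By Blumenthal's zero–one law, this probability equals $1$.

Given $\eta>0$, choose finitely many $k$ with $t_k<t$ such that the union of the corresponding $\mathcal A_k$ has probability at least $1-\eta$. Let $\tau$ be the smallest of these $t_k$ for which $\mathcal A_k$ occurs, with $\tau=\infty$ if there is none. This is a stopping time. Therefore
$$Z''_s=Z'_{s\wedge\tau}+Z_s-Z_{s\wedge\tau}$$
has the same law as $Z$.

*Step 3: the strict ordering persists.* On $\{\tau<\infty\}$, take any solutions driven by $Z$ and $Z''$. By Step 1 and scaling, their difference satisfies $y^i_\tau>0$ for all $i$. After time $\tau$, $y^1$ is a positive constant.

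Suppose that $y^{i-1}$ is continuous and positive on $[\tau,\infty)$. If $y^i$ had a first zero after $\tau$, then (17) would give $\dot y^i>0$ almost everywhere just before that zero, which is impossible. By induction, all $y^i$ stay positive.

Thus $\underline x^i_t(Z)\ge\overline x^i_t(Z'')$ with probability at least $1-\eta$. Since $Z''$ has the law of $Z$,
$$\mathbb E\arctan\underline x^i_t(Z)\ge\mathbb E\arctan\overline x^i_t(Z)-\pi\eta .$$
Let $\eta\to0$. As $\underline x^i_t\le\overline x_t^i$, the two are equal almost surely. Taking all rational $t$ completes the proof. ∎
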